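# The Hardy–Kato inequality outside convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvino, Ferone and Volpicelli found the sharp trace remainder in Hardy's inequality on a half-space. We prove that their inequality holds, with the same constants, in the complement of every closed convex set with interior points, with the pole anywhere in the set. We prove this for all 1 < p < n, and also with a power of the distance to the set as a weight. For every convex set the constant is optimal at almost every boundary pole. For p = 2 we obtain a further explicit boundary term.

## 1. Introduction

### Known results

Let $n\ge3$ and $2\le\beta<n$. Alvino, Ferone and Volpicelli [1] proved

$$\int_{\mathbb R^n_+}|\nabla u|^2\ge\frac{(\beta-2)^2}{4}\int_{\mathbb R^n_+}\frac{u^2}{|x|^2}+H(n,\beta)\int_{\partial\mathbb R^n_+}\frac{u^2}{|x|},\tag{1}$$

with the optimal constant

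$$H(n,\beta)=2\,\frac{\Gamma(\frac{n+\beta}4-\frac12)\,\Gamma(\frac{n-\beta}4+\frac12)}{\Gamma(\frac{n+\beta}4-1)\,\Gamma(\frac{n-\beta}4)}.$$

The case $\beta=2$ is Kato's inequality, whose sharp constant is due to Herbst [7]. The main later developments are the following.

* Tzirakis [11] proved the sharp version with the weight $x_n^a$, $|a|<1$, and added logarithmic remainders for functions with bounded support.
* Alvino, Ferone, Mercaldo, Takahashi and Volpicelli [2] treated Finsler norms and circular cones. Tzirakis [12] combined Finsler norms with weights.
* Castro and Zuniga [4] found the sharp magnetic version on the half-space.
* Nguyen [10] states the half-space constant for the *interior* of polyhedral convex cones. That statement needs a restriction on the cone (see Section 7), and we do not use it.

All of these results concern $p=2$ and a cone with the pole at its vertex, where variables separate. Outside general convex sets, sharp comparisons with the half-space are known for isoperimetric and Sobolev inequalities [5, 6, 13]. I know of no such comparison for (1).

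### New results

Fix parameters

$$n\ge2,\qquad 0\le a\le1,\qquad 1+a<p<n+a,\qquad \alpha=\frac{n+a-p}{p},\qquad 0\le\lambda<\alpha^p,$$

and put $\ell=\lambda/\alpha^p$. Let $\zeta$ be the solution on $(0,\pi/2)$ of

$$\frac{1+(p-1)\zeta^2}{1+\zeta^2}\,\zeta'=\big((n-2)\tan\theta-a\cot\theta\big)\zeta+\alpha\big((p-1)\zeta^2-1+\ell(1+\zeta^2)^{1-p/2}\big)\tag{2}$$

that is regular at $\theta=\pi/2$, in the sense of Lemma 3. Define

$$H=\alpha^{p-1}\lim_{\theta\to0}\,(\sin\theta)^a\,\zeta\,(1+\zeta^2)^{p/2-1}\in(0,\infty).\tag{3}$$

Throughout, $K\subsetneq\mathbb R^n$ is a closed convex set with nonempty interior, and $0\in K$. It may be unbounded or nonsmooth. We write $\Omega=\mathbb R^n\setminus K$ and $d=\operatorname{dist}(\cdot,K)$. The outer unit normal $\nu$ of $K$ is defined at almost every point of $\partial K$. Boundary integrals are taken with respect to $\mathcal H^{n-1}$.

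**Theorem 1.** *For every compactly supported Lipschitz function $u$ on $\mathbb R^n$,*

$$\int_\Omega d^a|\nabla u|^p\ \ge\ \lambda\int_\Omega d^a\frac{|u|^p}{|x|^p}+H\int_{\partial K}\frac{|u|^p}{|x|^{p-1-a}}.\tag{4}$$

*If $0\in\partial K$ and $K$ has a unique supporting hyperplane at $0$, then $H$ is the best constant. For $p=2$,*

$$H=2\,\frac{\Gamma(1-\sigma)\,\Gamma(\mu_++\sigma)\,\Gamma(\mu_-+\sigma)}{\Gamma(\sigma)\,\Gamma(\mu_+)\,\Gamma(\mu_-)},\qquad \sigma=\frac{1-a}2,\quad \mu_\pm=\frac{\alpha\pm\sqrt\lambda}2.\tag{5}$$

Thus the half-space minimizes the sharp constant among all convex obstacles. When $K=\{x_n\le 0\}$ and $p=2$, the theorem gives (1) for $a=0$ and Tzirakis's inequality for $0<a<1$. For $p\ne2$ the sharp constant is given by (2)–(3), and we claim no closed form for it. For $a=0$, inequality (4) extends by density to $W^{1,p}(\Omega)$.

In the setting of [1] we prove more.

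**Theorem 2.** *Let $n\ge3$ and $2\le\beta<n$. For $0\le s\le1$ put*

$$F(s)={}_2F_1\Big(\tfrac{n+\beta}4-1,\tfrac{n-\beta}4;\tfrac{n-1}2;1-s^2\Big),\qquad W(s)=\frac{n-2}2\,s-(1-s^2)\frac{F'(s)}{F(s)}.$$

*Then, for all $K$ and $u$ as above,*

$$\int_\Omega|\nabla u|^2\ge\frac{(\beta-2)^2}4\int_\Omega\frac{u^2}{|x|^2}+\int_{\partial K}W\Big(\frac{x\cdot\nu}{|x|}\Big)\frac{u^2}{|x|},\tag{6}$$

*and*

$$W(s)\ge H(n,\beta)+\frac{n-2}{2(n-1)}\,s.\tag{7}$$

*For $K=\{x_n\le1\}$, no nonzero nonnegative potential, on $\Omega$ or on $\partial K$, can be added to the right side of (6).*

Note that $x\cdot\nu\ge0$ on $\partial K$, because $0\in K$.

We use the classical vector field method, as in [1, 3]. The new ingredient is the field. Where the curvature terms have a favourable sign, we transplant the half-space field by the nearest point projection onto $K$. Elsewhere we continue it by a radial field. The construction depends on three differential inequalities for $\zeta$, which we prove first.

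## 2. The angular profile

Let $\tau=\log\tan\theta$, and let a dot denote $d/d\tau=\sin\theta\cos\theta\,d/d\theta$. Set

$$v=\zeta\tan\theta,\qquad w=\zeta^2,\qquad y=\frac{\dot v}{v},\qquad j=\frac v{\sin^2\theta}=v+\frac wv,\qquad C=\cos^2\theta=\frac{w}{w+v^2}=\frac w{jv},$$

$$m=\frac{(p-2)w}{1+w},\qquad c=(p-2)v,\qquad L=\ell(1+w)^{1-p/2},\qquad U=pv+(p-1)w-1+L.$$

Then $1+m>0$, and

$$\zeta'=-j(1-y),\qquad \dot w=-2w(1-y),\qquad \dot j=j(y-2C).$$

Since $n-2+a=p\alpha+p-2$, equation (2) is equivalent to

$$j\big[(1+m)(1-y)-a\big]+c+\alpha U=0.\tag{8}$$

Put also

$$M=\alpha^{p-1}(1+w)^{p/2-1},\qquad \omega=\sin^a\theta\cos^{n-2}\theta,\qquad g=\omega M\zeta.$$

A third form of (2) is then

$$g'=\alpha\,\omega M\big((p-1)w-1+L\big).\tag{9}$$

**Lemma 3.** *Equation (2) has exactly one solution for which $v$ is an analytic function of $\xi=\cot^2\theta$ at $\xi=0$. It exists on $(0,\pi/2)$ and has the following properties.*

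1. *$0<v<1/p$ and $y>0$.*
2. *$y<y_1:=C(1-v^2)$.*
3. *If $p>2$, then $m(1-y)<a+cy$.*
4. *$\zeta$ is integrable, and the limit $H=g(0+)$ in (3) exists in $(0,\infty)$.*

**Proof.** We use the following principle three times.

(∗) *If a $C^1$ function on $(\tau_0,\infty)$ is positive for large $\tau$ and has negative derivative at each of its zeros, then it is positive.*

Indeed, at its largest zero the derivative would be nonnegative.

*Local solution.* Let $G(v,w)=j(1+m-a)+c+\alpha U$. Equation (8) says that $j(1+m)y=G$. Since $j=(1+\xi)v$ and $w=\xi v^2$, this reads

$$\xi\,\frac{dv}{d\xi}=-\frac{G}{2(1+\xi)(1+m)},$$

and the right side is analytic in $(\xi,v)$. At $\xi=0$,

$$G=(n-1)(v-b),\qquad b=\frac{\alpha(1-\ell)}{n-1}\in\Big(0,\frac1p\Big).$$

The Briot–Bouquet theorem [8, §11.1] states that $\xi v'=\Phi(\xi,v)$ has a unique analytic solution with $v(0)=b$ if $\Phi$ is analytic, $\Phi(0,b)=0$, and $\Phi_v(0,b)$ is not a positive integer. Here $\Phi_v(0,b)=-(n-1)/2$, so the theorem applies.

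Regarding $v$ and $w$ as independent variables, we have

$$G_w=\frac{1+m-a}v+\frac{(p-2)j}{(1+w)^2}+\alpha U_w,\qquad U_w=p-1-\frac{(p-2)L}{2(1+w)}.$$

If $p\ge2$, the first two terms of $G_w$ are nonnegative and $U_w\ge p/2$. If $p<2$, then $U_w>0$ and the first two terms sum to

$$\frac{p-1-a}{v}+\frac{(2-p)(1-v^2)}{v(1+w)^2}.$$

In both cases $G_w>0$ for $0<v<1$ and $w\ge0$.

Comparing first order terms in the equation as $\tau\to\infty$ gives

$$v=b-kw+O(w^2),\qquad y=\frac{2k}b\,w+O(w^2),\tag{10}$$

where

$$(n+1)k=G_w(b,0)=\frac{1-a}b+(p-2)b+\alpha\Big(p-1-\frac{(p-2)\ell}2\Big)>0.\tag{11}$$

*Proof of 1.* Let $(\tau_0,\infty)$ be the maximal interval on which the solution exists and $0<v<1$. By (10), $G>0$ for large $\tau$. At a zero of $G$ we have $y=0$, so $\dot G=-2wG_w<0$. By (∗), $G>0$. Hence $y>0$ and $v<b$.

If $\tau_0$ were finite, maximality would force $v(\tau_0+)=0$. Then $G\to\alpha(\ell-1)<0$, a contradiction.

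*Proof of 2.* By (8), for any function $y_*$,

$$j(1+m)(y-y_*)=j\big[(1+m)(1-y_*)-a\big]+c+\alpha U.\tag{12}$$

Put $Q=(p-1)(1+w)$. The definitions give

$$j(1-y_1)=v(1+w),\qquad m(1-y_1)=(p-2)v^2C,\qquad j(1+m)(1-y_1)+c=Qv.\tag{13}$$

Therefore

$$\mathcal E:=j(1+m)(y-y_1)=Q(v+\alpha)-aj+\alpha L-p\alpha(1-v).$$

As $\tau\to\infty$ we have $y_1=(1-b^2)b^{-2}w+O(w^2)$. From (11) and $\alpha\ell=\alpha-(n-1)b$ we obtain

$$(n+1)(1-b^2-2kb)=(p-1+a)(1-b^2)+p\alpha(1-b)^2+p\alpha\ell b>0.$$

By (10), it follows that $\mathcal E<0$ for large $\tau$.

At a zero of $\mathcal E$ we have $y=y_1$, so

$$\dot v=vC(1-v^2),\quad \dot Q=-2v^2CQ,\quad \dot L=(p-2)v^2CL,\quad \dot j=-jC(1+v^2).$$

Differentiate $\mathcal E$ and substitute $Q(v+\alpha)=aj-\alpha L+p\alpha(1-v)$. This gives

$$\dot{\mathcal E}=C\big[(aj+Qv)(1-v^2)+p\alpha v(1-v)^2+p\alpha v^2L\big]>0.$$

Now apply (∗) to $-\mathcal E$.

*Proof of 3.* Here $m>0$, $0<c<1$ and $v<1/2$. The claim is that $y>y_2:=(m-a)/(m+c)$. By (12),

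$$\mathcal F:=j(1+m)(y-y_2)=j\big[1-(1-c)y_2\big]+c+\alpha U.$$

If $a>0$, then $y_2<0<y$ for large $\tau$. If $a=0$, then $y_2=w/b+O(w^2)$, while (11) gives $(n+1)k>p+(n-p)/2$ and hence $2k>1$. In both cases $\mathcal F>0$ for large $\tau$.

Consider a zero of $\mathcal F$, where $y=y_2$. Put

$$Y=\frac m{m+c}=\frac w{w+v(1+w)}.$$

Then $0<y\le Y\le C<1$ and $v/w\le(1-Y)/Y$. Since $(1-C)/C=v^2/w\le(1-Y)/(2Y)$, we have $C\ge2Y/(1+Y)$. Consequently

$$2(C-Y)\ge Y(1-Y).\tag{14}$$

Next, $cy\le m(1-y)$ gives $vy<w(1-y)$. As $U_w\ge p/2$,

$$\dot U\le p\big(vy-w(1-y)\big)<0.$$

From $\dot c=cy$ and $\dot m\ge-2m(1-y)$ we also get

$$-\dot y_2=\frac{cy^2-\dot m(1-y)}{m+c}\le2Y(1-y)^2+(1-Y)y^2,\qquad \frac{\dot c}j=\frac{cyCv}{w}\le cC(1-Y).$$

Now

$$\frac{\dot{\mathcal F}}j=(y-2C)(1-y+cy)+cy^2-(1-c)\dot y_2+\frac{\dot c+\alpha\dot U}{j}.$$

The preceding bounds give $\dot{\mathcal F}/j<(1-c)E_0+cE_1$, where

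$$E_1=(y-C)+(y^2-CY)\le0$$

and

$$\begin{aligned}E_0&=(y-2C)(1-y)+2Y(1-y)^2+(1-Y)y^2\\&=y(1-Y)-Yy(1-y)-2(C-Y)(1-y)\\&\le(1-Y)\big[y-Yy-Y(1-y)\big]=(1-Y)(y-Y)\le0.\end{aligned}$$

The third line uses $1-y\ge1-Y$ and (14). So $\dot{\mathcal F}<0$, and (∗) applies.

*Proof of 4.* Since $y<1$, the function $\zeta$ is strictly decreasing. It is therefore bounded away from zero near $\theta=0$. There, (9) gives

$$-\kappa\le g'/g\le\kappa\zeta$$

for some constant $\kappa$. The lower bound shows that $g$ is bounded near $0$. Hence $\zeta=O(\theta^{-a/(p-1)})$, which is integrable because $a<p-1$. So $g'/g$ is integrable near $0$, and $g$ has a finite positive limit. ∎

## 3. Vector fields outside a convex set

In proving (4) and (6) we may assume that $0$ is an interior point of $K$. The general case follows by letting interior poles tend to $0$ and using Fatou's lemma.

Let $P$ be the nearest point projection onto $K$. For $x\in\Omega$ put

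$$\nu=\nabla d=\frac{x-P(x)}{d},\qquad R=|P(x)|,\qquad h=P(x)\cdot\nu,\qquad x^T=x-(x\cdot\nu)\nu=P(x)-h\nu.$$

These functions are locally Lipschitz in $\Omega$. They satisfy

$$0<h\le R,\qquad |x^T|\le R,\qquad x\cdot\nu=h+d,\qquad |x|^2=R^2+d^2+2hd.$$

The function $d$ is convex, and $P$ is monotone and 1-Lipschitz. So, almost everywhere, $\nabla^2d\ge0$ and $(\nabla^2d)\nu=0$, and the symmetric matrix

$$\nabla P=I-\nu\otimes\nu-d\,\nabla^2d$$

satisfies $0\le\nabla P\le I$ and $(\nabla P)\nu=0$. Since $R\nabla R=(\nabla P)x^T$, we obtain almost everywhere

$$\nu\cdot\nabla R=0,\qquad 0\le x^T\cdot\nabla R=x\cdot\nabla R\le R,\qquad \operatorname{div}x^T=n-1-(h+d)\Delta d.\tag{15}$$

For a vector field $X$ on $\Omega$ define

$$\mathcal V(X)=\operatorname{div}X+\frac ad\,X\cdot\nu-(p-1)|X|^{p/(p-1)}.$$

**Lemma 4.** *Let $X$ be locally Lipschitz in $\Omega$, with $X\cdot\nu\ge0$ and $\mathcal V(X)\ge\lambda|x|^{-p}$ almost everywhere. For almost every $z\in\partial K$ let*

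$$\Psi(z)=\liminf_{\varepsilon\to0}\,\varepsilon^aX(z+\varepsilon\nu(z))\cdot\nu(z).$$

*Then every compactly supported Lipschitz function $u$ satisfies*

$$\int_\Omega d^a|\nabla u|^p\ge\lambda\int_\Omega d^a\frac{|u|^p}{|x|^p}+\int_{\partial K}\Psi|u|^p.$$

**Proof.** By Young's inequality,

$$\operatorname{div}(d^a|u|^pX)\ge d^a\big(\mathcal V(X)|u|^p-|\nabla u|^p\big).$$

Integrate over $\{d>\varepsilon\}$, whose boundary is $C^{1,1}$:

$$\int_{d>\varepsilon}d^a|\nabla u|^p\ge\lambda\int_{d>\varepsilon}d^a\frac{|u|^p}{|x|^p}+\int_{d=\varepsilon}\varepsilon^a|u|^p\,X\cdot\nu.$$

The map $P:\{d=\varepsilon\}\to\partial K$ is 1-Lipschitz and onto. Almost every $z\in\partial K$ has the single preimage $z+\varepsilon\nu(z)$. So for every Borel function $\psi\ge0$,

$$\int_{d=\varepsilon}\psi\ge\int_{\partial K}\psi(z+\varepsilon\nu(z)).$$

Fatou's lemma completes the proof. ∎

## 4. Proof of inequality (4)

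### The half-space field

For $R,d>0$ let $\rho=\sqrt{R^2+d^2}$ and $\tan\theta=d/R$. All functions from Section 2 are evaluated at this $\theta$. Define

$$A=\rho^{-p}M(1-v),\qquad \eta_0=\frac j{1-v},\qquad D=\rho^{1-p}M(\sin\theta+\zeta\cos\theta)=Ad(1+\eta_0).$$

On $\mathbb R^n_+$, with $R=|x'|$ and $d=x_n$, the field $(Ax',D)$ equals $\rho^{1-p}M(e_\rho+\zeta e_\theta)$. Its divergence with respect to the weight $x_n^a$ is $\rho^{-p}(p\alpha M+g'/\omega)$. By (9), we obtain the following identity in $(R,d)$:

$$(n-1)A+RA_R+D_d+\frac adD=\frac\lambda{\rho^p}+(p-1)\big(R^2A^2+D^2\big)^{\frac p{2(p-1)}}.\tag{16}$$

We claim that

$$A_R\le0.\tag{17}$$

By Lemma 3(2),

$$\frac{RA_R}A=-pC+m(1-y)+\frac{vy}{1-v}\le-pC+m(1-y)+Cv(1+v).$$

If $p\le2$, then $m(1-y)\le m(1-y_1)=(p-2)v^2C$. The right side is then at most $C(-p+v+(p-1)v^2)<0$. If $p>2$, then $m(1-y)\le m\le(p-2)C$, and the right side is at most $C(-2+v+v^2)<0$. This proves (17).

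### The field on $\Omega$

Now take $R=|P(x)|$ and $d=d(x)$, so that $\rho\le|x|$. Put

$$\eta=\frac hd,\qquad N=(1+w)^{p/2-1}(1-v)^{1-p/2}(1+v)^{p/2},$$

and define

$$X=\begin{cases}A\,x^T+D\,\nu,&\eta\le\eta_0,\\[4pt] \alpha^{p-1}N\,\dfrac{x}{|x|^p},&\eta>\eta_0.\end{cases}$$

Note that

$$\alpha^{p-1}N=\rho^pA\Big(\frac{1+v}{1-v}\Big)^{p/2}.\tag{18}$$

Where $\eta=\eta_0$ we have $D=A(h+d)$. Since $d^2j=\rho^2v$, we also have there

$$|x|^2=\rho^2+2d^2\eta_0=\rho^2\,\frac{1+v}{1-v}.$$

So both formulas give $Ax$ on $\{\eta=\eta_0\}$. It follows that $X$ is locally Lipschitz. At almost every point of each region, its derivative is that of the corresponding formula. We now check that $\mathcal V(X)\ge\lambda|x|^{-p}$.

### The region $\eta\le\eta_0$

Here $D\ge A(h+d)$. By (15), (17) and $\Delta d\ge0$,

$$\begin{aligned}\operatorname{div}X&=(n-1)A+A_R\,x^T\cdot\nabla R+D_d+\big(D-A(h+d)\big)\Delta d\\&\ge(n-1)A+RA_R+D_d.\end{aligned}$$

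Also $X\cdot\nu=D$ and $|X|^2\le R^2A^2+D^2$. Hence (16) gives $\mathcal V(X)\ge\lambda\rho^{-p}\ge\lambda|x|^{-p}$.

### The region $\eta>\eta_0$

Since $\tau=\log(d/R)$, (15) gives

$$J:=x\cdot\nabla\tau=1+\eta-\frac{x\cdot\nabla R}R\in[\eta,\eta+1].$$

Put

$$\gamma=\frac{\dot N}N=-m(1-y)+\frac{v(p-1-v)}{1-v^2}\,y.$$

Direct differentiation gives

$$\frac{|x|^p\,\mathcal V(X)-\lambda}{\alpha^{p-1}N}=\alpha\Big[p-(p-1)N^{1/(p-1)}-\frac\ell N\Big]+a\eta+\gamma J.\tag{19}$$

Let $\Lambda=(1+w)/(1-v^2)\ge1$. Then $N=(1+v)^{p-1}\Lambda^{p/2-1}$, so

$$N^{1/(p-1)}\le(1+v)\Lambda=\frac{1+w}{1-v}.$$

Moreover,

$$\frac\ell N=\frac L{1-v}\Big(\frac{1-v}{1+v}\Big)^{p/2}\le\frac L{1-v}.$$

The bracket in (19) is therefore at least $-U/(1-v)$. By (8), the right side of (19) is at least

$$\Xi:=\frac{j(1+m)(1-y)+c}{1-v}+a(\eta-\eta_0)+\gamma J.$$

The first term is at least $Qv/(1-v)>0$, by (13) and Lemma 3(2). Thus $\Xi\ge0$ wherever $\gamma\ge0$.

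*Case $p\le2$.* The expression for $\gamma$ is affine in $y$. At $y=0$ it equals $-m\ge0$. At $y=y_1$ it equals $(p-1)v(1-v)C>0$, by (13). Since $0<y<y_1$, we have $\gamma\ge0$ everywhere.

*Case $p>2$.* Since $(p-1-v)/(1-v^2)\ge p-2$, Lemma 3(3) gives

$$\gamma\ge-m(1-y)+cy>-a.$$

At a point where $\gamma<0$, the bound $J\le\eta+1$ then yields

$$a(\eta-\eta_0)+\gamma J\ge(a+\gamma)(\eta-\eta_0)+\gamma(\eta_0+1)\ge-m(1-y)(\eta_0+1).$$

Hence

$$\Xi\ge\frac{j(1-y)+c}{1-v}-m(1-y)\ge(j-m)(1-y)\ge0,$$

because $j\ge w/v\ge pw\ge m$.

### The boundary flux

In both regions $X\cdot\nu\ge(\rho/|x|)^pD>0$. In the second region this follows from (18) and $A(h+d)>D$.

At $x=z+\varepsilon\nu(z)$ we have $R=|z|$. As $\varepsilon\to0$, both $\rho$ and $|x|$ tend to $|z|$, and

$$\varepsilon^aD\ge\rho^{1+a-p}\sin^a\theta\,\cos\theta\,M\zeta\longrightarrow H|z|^{1+a-p}.$$

Lemma 4 now gives (4). ∎

## 5. Sharpness and the value of the constant

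**The half-space.** Let $f(\theta)=\exp(-\alpha\int_0^\theta\zeta)$. By (9),

$$-(gf^p)'=\omega\big[(\alpha^2f^2+f'^2)^{p/2}-\lambda f^p\big].$$

Since $f(0)=1$, $g(0+)=H$ and $g(\pi/2)=0$,

$$\int_0^{\pi/2}\big[(\alpha^2f^2+f'^2)^{p/2}-\lambda f^p\big]\,\omega\,d\theta=H.\tag{20}$$

Take $K=\{x_n\le0\}$ and $\sin\theta=x_n/|x|$. Fix $0\ne\phi\in C_c^\infty(\mathbb R)$ and set

$$u=|x|^{-\alpha}f(\max\{\theta,\varepsilon\})\,\phi(T^{-1}\log|x|).$$

This function is Lipschitz, with compact support in $\mathbb R^n\setminus\{0\}$. Consider the quotient

$$\frac{\int_\Omega d^a\big(|\nabla u|^p-\lambda|x|^{-p}|u|^p\big)}{\int_{\partial K}|x|^{1+a-p}|u|^p}.\tag{21}$$

Polar coordinates show that, as $T\to\infty$, it tends to the integral in (20) with $f(\max\{\theta,\varepsilon\})/f(\varepsilon)$ in place of $f$. That integral tends to $H$ as $\varepsilon\to0$. So $H$ is optimal for the half-space.

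**General $K$.** We use the usual blow-up at a tangent point, as in [9]. Suppose $K\subset\{x_n\le0\}$ and $\{x_n=0\}$ is the only supporting hyperplane at $0$. As $\delta\downarrow0$, the sets $K/\delta$ increase and eventually contain any given compact subset of $\{x_n<0\}$.

Fix one of the test functions above and form (21) for $K/\delta$. The numerator converges to its half-space value by dominated convergence. Over any bounded subset of $\{x_n=0\}$, each vertical line meets $\partial(K/\delta)$ at a height tending uniformly to $0$. Since vertical projection does not increase area, the lower limit of the denominator is at least its half-space value.

By scaling, $K$ and $K/\delta$ have the same best constant. That constant is therefore at most $H$.

**The case $p=2$.** The substitution $\zeta=-f'/(\alpha f)$ turns (2) into

$$f''+\big(a\cot\theta-(n-2)\tan\theta\big)f'=(\alpha^2-\lambda)f.$$

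The regular solution is a multiple of ${}_2F_1(\mu_+,\mu_-;\frac{n-1}2;\cos^2\theta)$. Here $\frac{n-1}2-\mu_+-\mu_-=\sigma\in(0,\frac12]$. Gauss's connection formula at $1$ gives

$$f(\theta)=1+\frac{\Gamma(-\sigma)\Gamma(\mu_++\sigma)\Gamma(\mu_-+\sigma)}{\Gamma(\sigma)\Gamma(\mu_+)\Gamma(\mu_-)}\,\sin^{2\sigma}\theta+O(\theta^2),$$

and this expansion may be differentiated. Since $H=-\lim_{\theta\to0}\sin^a\theta\,f'(\theta)$, we obtain (5). For $a=0$ and $\lambda=(\beta-2)^2/4$, this is $H(n,\beta)$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Here $p=2$, $a=0$, $\alpha=(n-2)/2$ and $\lambda=(\beta-2)^2/4$. The function $F(\sin\theta)$ is a positive multiple of $f(\theta)$, and

$$(1-s^2)F''-(n-1)sF'=(\alpha^2-\lambda)F.\tag{22}$$

Since $s=0$ is a regular point of this equation, $F$ is smooth and positive on $[0,1]$.

Let $B=-F'/F$. With $s=\sin\theta$ we have $sB=\alpha v$. Lemma 3 therefore gives

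$$B>0,\qquad 0\le(1-s^2)(sB)'=By\le B.\tag{23}$$

Also $W=\alpha s+(1-s^2)B$ and $W(0)=H(n,\beta)$.

**Proof of (6).** In $\Omega$ put $e=x/|x|$ and $s=e\cdot\nu(x)\in[0,1]$. Define

$$X=\frac{\alpha e+B(s)(\nu-se)}{|x|}.$$

For a constant vector $\nu$, this field is $-\nabla\log(|x|^{-\alpha}F(s))$, and (22) gives $\operatorname{div}X-|X|^2=\lambda|x|^{-2}$. Adding the terms in which $\nu(x)$ is differentiated, we get

$$\mathcal V(X)=\frac\lambda{|x|^2}+\frac{B\,\Delta d-(sB)'\,\langle(\nabla^2d)e,e\rangle}{|x|}.$$

Since $\nabla^2d\ge0$ and $(\nabla^2d)\nu=0$,

$$0\le\langle(\nabla^2d)e,e\rangle\le(1-s^2)\Delta d.$$

By (23), $\mathcal V(X)\ge\lambda|x|^{-2}$. As $X\cdot\nu=W(s)/|x|>0$, Lemma 4 gives (6).

**Proof of (7).** Equation (22) gives

$$(1-s^2)W'=W^2-sW+\alpha-\alpha^2+\lambda(1-s^2).$$

Differentiating,

$$(1-s^2)W''=(2W+s)W'-W-2\lambda s.$$

At a minimum point of $W'$ on $[0,1]$, the left side is nonnegative. This includes the two endpoints. At such a point, using $W\ge\alpha s$ and $W>0$,

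$$W'\ge\frac{W}{2W+s}\ge\frac\alpha{2\alpha+1}=\frac{n-2}{2(n-1)}.$$

Integration gives (7).

**Optimality.** Let $K=\{x_n\le1\}$ and $\Phi=|x|^{-\alpha}F(x_n/|x|)$. Then $-\Delta\Phi=\lambda\Phi/|x|^2$ in $\Omega$, and $-\partial_n\Phi=W(x_n/|x|)\Phi/|x|$ on $\partial K$. For $u=\Phi\phi$, integration by parts shows that the two sides of (6) differ by $\int_\Omega\Phi^2|\nabla\phi|^2$.

Take $\phi=(1-T^{-1}\log|x|)_+$. The difference is then $O(1/T)$, while $u\to\Phi>0$ pointwise as $T\to\infty$. By Fatou's lemma, any additional nonnegative potential vanishes almost everywhere. ∎

## 7. The role of the hypotheses

**Convexity cannot be weakened to star-shapedness.** Let $a=0$ and $\Omega=\{x_n>|x|\sin\theta_0\}$, with $0<\theta_0<\pi/2$. The complement is star-shaped about $0$. The computation in Section 5, carried out on $(\theta_0,\pi/2)$, bounds the best constant by $(M\zeta)(\theta_0)$. This is less than $H$ for every $\theta_0>0$, because $(M\zeta)'=M(1+m)\zeta'<0$.

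Similarly, take a wedge of opening $\varepsilon$, with $a=0$ and a fixed radial $u$. The bulk integrals are $O(\varepsilon)$, while the boundary integral does not depend on $\varepsilon$. So the half-space constant cannot hold inside all polyhedral convex cones, contrary to Theorem 1.1 in the arXiv version of [10].

**The condition $0\in K$ cannot be dropped.** Let $p=2$, $a=0$ and $K=\{x_n\le-1\}$. Take $u=|x|^{-\alpha}\phi(T^{-1}\log|x|)$, with $\phi\in C_c^\infty(\mathbb R)$ and $\phi(0)=1$. Then

$$\int_\Omega|\nabla u|^2-\alpha^2\int_\Omega\frac{u^2}{|x|^2}=O(1/T)-\alpha\int_{\partial K}\frac{u^2}{|x|^2}.$$

This is negative for large $T$. So (4) fails for $\lambda$ near $\alpha^2$, even without the trace term.

**The theorem does not extend to all $a\in(-1,0)$.** Let $p=2$, $\lambda=0$ and $n\ge4$, and let $K$ be the closed unit ball. Fix $u$ equal to $1$ near $K$. As $a\downarrow-1$, the left side of (4) stays bounded, while the half-space constant (5) tends to infinity.

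The restriction $a\le1$ is automatic for $p\le2$. For $p>2$ we have not treated the range $1<a<p-1$.
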